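\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\nr{[n]^{(r)}}
\def\VV{\mathbf{V}}
\def\NN{\mathbf{N}}
\def\MM{\mathbf{M}}
\def\DD{\mathbf{D}}
\def\LL{\mathbf{L}}
\let\eps\varepsilon
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the stability of the Hilton--Milner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reveal the edges of the Kneser graph $K(n,r)$ in a random order: how large is the largest independent set that is not contained in a star? We give the exact answer, for all $n\ge 2r+1\ge5$, at every step from the moment the stars become maximal until the last edge appears. This random analogue of the Hilton--Milner theorem settles a question of Balogh, Krueger and Luo in full. We also find the independence number asymptotically whenever the average degree tends to infinity, and we find its second-order term far below the threshold for the Erd\H{o}s--Ko--Rado theorem.
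\end{abstract}

\maketitle

\section{Introduction}

This paper is about how two classical theorems on intersecting families behave when only a random selection of the disjoint pairs is forbidden. Let $\nr$ be the family of $r$-element subsets of $[n]=\{1,\dots,n\}$; we assume throughout that $r\ge2$ and $n\ge 2r+1$. The \emph{Kneser graph} $K(n,r)$ has vertex set $\nr$ and its edges are the disjoint pairs, so its independent sets are the intersecting families. The \emph{star} $\cS_x$ consists of the members of $\nr$ that contain $x$, and a family is \emph{non-trivial} if it lies in no star. Put
\[
\VV=\binom nr,\qquad \NN=\binom{n-1}{r-1},\qquad \MM=\binom{n-r-1}{r-1}.
\]
Erd\H{o}s, Ko and Rado~\cite{EKR} proved that the independence number $\alpha(K(n,r))$ equals $\NN$, the size of a star. Hilton and Milner~\cite{HM} proved that the largest non-trivial independent set has size $\NN-\MM+1$.

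Give the edges of $K(n,r)$ independent uniform labels from $[0,1]$, and let $K_p(n,r)$ be the spanning subgraph formed by the edges with label at most $p$. As $p$ increases, the edges arrive one at a time; we call the resulting sequence of graphs the \emph{Kneser process}.

Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} found the sharp threshold for the event $\alpha(K_p(n,r))=\NN$ when $r=o(n^{1/3})$. Larger values of $r$ were treated by Balogh, Bollob\'as and Narayanan~\cite{BBN}, Das and Tran~\cite{DT}, and Devlin and Kahn~\cite{DK}. Balogh, Krueger and Luo~\cite{BKL} then showed that for every $r$ there is a sharp threshold $p_c$, equal to $3/4$ if $n=2r+1$ and to $\log(n(\VV-\NN))/\MM$ otherwise.

These results reflect a local obstruction. For a spanning subgraph $G$ of $K(n,r)$ and a set $A\notin\cS_x$, let $\Gamma_x(A)$ be the family of neighbours of $A$ in $G$ that belong to $\cS_x$, and put
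\[
\ell(G)=\min\{|\Gamma_x(A)| : x\in[n],\ A\in\nr\setminus\cS_x\}.
\]
The family $\cH(x,A)=\{A\}\cup(\cS_x\setminus\Gamma_x(A))$ is non-trivial and independent in $G$. Hence the maximum size $\alpha^*(G)$ of a non-trivial independent set is at least $\NN-\ell(G)+1$. During the Kneser process, $\ell(G)$ passes through all of $0,1,\dots,\MM$. Balogh, Krueger and Luo~\cite{BKL} asked the following.

\begin{problem}\label{prob}
Let $1\le \ell\le\MM$, and let $G$ be the first graph of the Kneser process with $\ell(G)=\ell$. Is $\alpha^*(G)=\NN-\ell+1$ with high probability?
\end{problem}

The cases $\ell=1$ and $\ell=2$ are the hitting time forms of the Erd\H{o}s--Ko--Rado theorem and of the uniqueness of its extremal families. They were proved in~\cite{BKL} for $n=2r+1$, where it was also noted that the known arguments extend to $r=o(n)$ and to $n-2r=o(n)$. Yang~\cite{Yang} has recently dealt with the remaining range, in which $r/n$ is bounded away from $0$ and $1/2$. In that range Yang also answers Problem~\ref{prob} for $\ell\le cn$, with $c>0$ a small constant, while $\MM$ is exponential in $n$.

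Our main result answers Problem~\ref{prob} for all $n$, $r$ and $\ell$, and does so at all steps of the process at once.

\begin{theorem}\label{main}
Let $2\le r=r(n)\le (n-1)/2$. With high probability, every graph $G$ of the Kneser process with $\ell(G)\ge1$ satisfies
\[
\alpha^*(G)=\binom{n-1}{r-1}-\ell(G)+1.
\]
Furthermore, if $r\ge3$, then with high probability, in every graph $G\ne K(n,3)$ of the process with $\ell(G)\ge2$, all the non-trivial independent sets of this size have the form $\cH(x,A)$.
\end{theorem}

The graph $K(n,3)$ has to be excluded from the second statement, since the triples meeting $[3]$ in at least two points form another extremal family there.

Our method also applies below $p_c$. Let $Z_x$ be the number of sets $A\notin \cS_x$ with no neighbour in $\cS_x$ in $K_p(n,r)$, and let $Z=\max_xZ_x$. Each $Z_x$ is binomial with parameters $\VV-\NN$ and $e^{-\lambda}$, where
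\[
\lambda=-\MM\log(1-p).
\]
The threshold $p_c$ corresponds to $\lambda$ of order $r\log(n/r)$. The next result shows that these sets account for the excess of the independence number long before then.

\begin{theorem}\label{second}
There is an absolute constant $C$ with the following property. Fix $\eps>0$, let $2\le r\le(n-1)/2$, and suppose that
\begin{equation}\label{hyp}
\lambda\to\infty,\qquad \lambda\ge(2+\eps)\log\frac nr\qquad\text{and}\qquad \lambda\ge C\log\frac n{n-2r}.
\end{equation}
Then $\alpha(K_p(n,r))=\NN+(1+o(1))Z$ with high probability.
\end{theorem}

Finally, we find the leading term at all densities with unbounded average degree. For constant $r$ and $p=1/2$, this was done by Bogolyubskiy, Gusev, Pyaderkin and Raigorodskii~\cite{BGPR}.

\begin{theorem}\label{first}
Let $2\le r\le(n-1)/2$, and suppose that $d=p\binom{n-r}{r}\to\infty$. Then with high probability,
\[
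\alpha(K_p(n,r))=(1+o(1))\max\Bigl\{\NN,\ \frac{2\VV\log d}{d}\Bigr\}.
\]
\end{theorem}

In particular, when $r=o(n)$, the Erd\H{o}s--Ko--Rado bound becomes asymptotically correct at the sharp threshold $\lambda=2\log(n/r)$. The constant $2$ in~\eqref{hyp} therefore cannot be lowered.

Section~\ref{sec-prelim} sets out notation and deterministic estimates. In Section~\ref{sec-cluster} we break independent sets into connected pieces and count these pieces. Theorem~\ref{main} is proved in Section~\ref{sec-above}, and Theorems~\ref{second} and~\ref{first} in Section~\ref{sec-below}. Section~\ref{sec-conc} describes what remains open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
In addition to $\VV$, $\NN$ and $\MM$, we use
\[
\DD=\binom{n-r}{r},\quad \LL=\binom{n-r-2}{r-2},\quad \Lambda=\log\VV,\quad u=\frac rn,\quad \kappa=\frac{n-2r}{n}.
\]
The numbers $e(\cF)$ and $e(\cA,\cB)$ of edges inside a family and between two families always refer to $K(n,r)$. By contrast, $\Gamma_x(\cA)=\bigcup_{A\in\cA}\Gamma_x(A)$ refers to the subgraph $G$ under discussion. The \emph{diversity} of $\cF$ is $\dv(\cF)=\min_x|\cF\setminus\cS_x|$.

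A \emph{configuration} is a triple $(x,\cA,\cB)$ with $\emptyset\ne\cA\subset\nr\setminus\cS_x$ and $\cB\subset\cS_x$. Its \emph{family} is $\cF=\cA\cup(\cS_x\setminus\cB)$, and we always write $a=|\cA|$ and $b=|\cB|$. Each member of $\cA$ is disjoint from $\MM$ members of $\cS_x$, so
\begin{equation}\label{basic}
e(\cF)\ge\MM a-e(\cA,\cB).
\end{equation}
The configuration is \emph{centred} if $\dv(\cF)=a$.

All asymptotics are as $n\to\infty$, and $n$ is assumed large. We may pass to subsequences when proving our theorems, so we assume that either $r=o(n)$ or $r=\Theta(n)$. Later case distinctions are to be read in the same way.

\subsection{Estimates}
We use the Chernoff bounds, the bounded differences inequality and the Efron--Stein inequality in their standard forms; see~\cite{BLM}. The following facts come from direct calculation.

\begin{proposition}\label{easy}
We have $\DD/\MM=(n-r)/r$, $\LL/\MM=(r-1)/(n-r-1)$, $\kappa\MM\ge1/3$ and $\NN-\MM\ge r\LL$. Two sets outside $\cS_x$ have at most $\MM-\LL$ common neighbours in $\cS_x$. If $n=2r+1$, then $\MM=r$ and $\MM-\LL=1$. If $n\ge2r+2$, then $\MM-\LL\le2\kappa\MM$ and $\Lambda=o(\MM)$; if also $r\ge3$, then $\Lambda=o(\LL)$.\qed
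\end{proposition}

The eigenvalues of $K(n,r)$ are $(-1)^j\binom{n-r-j}{r-j}$ for $0\le j\le r$; see Lov\'asz~\cite{Lov}. The eigenspace of $\DD$ consists of the constants, and that of $-\MM$ is spanned by the functions $g_x=1_{\cS_x}-u$. The other eigenvalues have modulus at most $\LL$. Since $(\DD+\MM)/\VV=\MM/\NN$, every family $\cF$ satisfies
\begin{equation}\label{spec}
\frac{\MM|\cF|^2}{\NN}-\MM|\cF|\le 2e(\cF)\le\frac{\MM|\cF|^2}{\NN}+\LL|\cF|.
\end{equation}

We quote three results on set systems. The first is a consequence of the removal lemma of Das and Tran~\cite{DT}, stated in~\cite[Theorem~2.6]{BKL}.

\begin{proposition}\label{removal}
There is an absolute constant $0<\theta<1$ such that $e(\cF)\ge\theta\kappa\MM\dv(\cF)$ for every $\cF\subset\nr$ of size $\NN$.\qed
\end{proposition}

The second is the Kruskal--Katona theorem~\cite{Kat,Kru}, applied to complements in $[n]\setminus\{x\}$.

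\begin{proposition}\label{KK}
For $0\le j\le r$, any $\binom{n-r-1+j}{j}$ sets outside $\cS_x$ together have at least $\binom{n-r-1+j}{r-1}$ neighbours in $\cS_x$ in $K(n,r)$.\qed
\end{proposition}

The third is due to Kupavskii~\cite{Kup}.

\begin{proposition}\label{diversity}
If $n/r$ exceeds a suitable absolute constant, then every intersecting family in $\nr$ has diversity at most $\binom{n-3}{r-2}$.\qed
\end{proposition}

We need Proposition~\ref{removal} for families of other sizes too.

\begin{lemma}\label{removal2}
The family $\cF$ of a centred configuration satisfies
\[
e(\cF)\ge\theta\kappa\MM a-\MM\max\{b-a,0\}.
\]
\end{lemma}

\begin{proof}
If $b\ge a$, add to $\cF$ the $b-a$ members of $\cB$ with fewest neighbours in $\cA$. This creates at most $(b-a)\MM a/b$ edges and gives a family of size $\NN$ and diversity $a$, to which we apply Proposition~\ref{removal}.

If $0<b<a$, replace $\cA$ by a random subfamily of size $b$. The resulting family has size $\NN$ and diversity $b$. Each edge of $\cF$ survives with probability at most $b/a$, so $(b/a)e(\cF)\ge\theta\kappa\MM b$. If $b=0$, use~\eqref{basic}.
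\end{proof}

Lastly, families of polynomial size are sparse when $r$ is linear in $n$.

\begin{lemma}\label{small}
If $r=\Theta(n)$ and $j\in\mathbb N$ is fixed, then $e(\cF)=o(\MM|\cF|)$ uniformly over all $\cF\subset\nr$ with $1\le|\cF|\le n^j$.
\end{lemma}

\begin{proof}
Let $k=n-2r$, so that $\MM=\binom{r-1+k}{k}$. If $k\to\infty$, then $|\cF|=o(\MM)$ and the claim is trivial. Suppose that $k$ is constant, so $\MM=\Theta(n^k)$.

Mark each edge $AB$ with the $k$-set $[n]\setminus(A\cup B)$. A walk is determined by its start and its marks. Each step changes the membership of every element outside its mark. Hence, in a closed walk of length $4j$, each element lies in an even number of marks, and the marks involve at most $2jk$ elements. There are thus $O(n^{2jk})$ such walks from each vertex. Taking a trace, the largest eigenvalue of the graph induced by $\cF$ is $O((|\cF|n^{2jk})^{1/(4j)})=O(n^{k/2+1/4})=o(\MM)$. This eigenvalue bounds the average degree.
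\end{proof}

\section{Upper bounds for the number of clusters}\label{sec-cluster}

Throughout this section, $0<\eps<1$ is fixed, $p_-\le p_+$, and $G^\pm=K_{p_\pm}(n,r)$. We set $\lambda=-\MM\log(1-p_-)$, so a family $\cF$ is independent in $G^-$ with probability $e^{-\lambda e(\cF)/\MM}$. Except in Lemmas~\ref{global} and~\ref{sprinkle}, we assume that~\eqref{hyp} holds with $C=19200/\theta$, and that
\begin{equation}\label{hyp2}
\lambda\le3\MM\qquad\text{and}\qquad p_+\MM\le5000\lambda.
\end{equation}
Fix $0<\xi<1/100$ with $(1-4\xi)(2+\eps/2)>2$. Then fix $0<\beta<\min\{\xi/5,\theta/2\}$ with $(1+\beta)(2+\beta)<2+\eps$. Put
\[
z=(\VV-\NN)e^{-\lambda}\qquad\text{and}\qquad\zeta=(n/r)e^{-(1-4\xi)\lambda}=o(1).
\]

A configuration is \emph{thin} if $e(\cA,\cB)\le\xi\MM a$. It is a \emph{cluster} if its family is independent in $G^-$ and the bipartite graph $G^+[\cA,\cB]$ is connected. These two events involve disjoint sets of edges, so they are independent.

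Suppose that $G^-\subset G\subset G^+$ and that $\cF$ is a non-trivial independent set of $G$. Choose $x$ so that $\cA=\cF\setminus\cS_x$ has size $\dv(\cF)$. The components of $G[\cA,\Gamma_x(\cA)]$ give clusters $(x,\cA_i,\cB_i)$ with $\cB_i=\Gamma_x(\cA_i)$. We call these the \emph{pieces} of $\cF$. Clearly,
\begin{equation}\label{pieces}
|\cF|\le\NN-\sum_i(b_i-a_i).
\end{equation}
Every piece is centred. Indeed, its family contains $\cF\setminus(\cA\setminus\cA_i)$, and so has diversity at least $a-(a-a_i)=a_i$. Reductions to connected configurations also appear in~\cite{BKL,Yang}.

Thin clusters can be counted through their spanning trees. The following lemma is a variant of an estimate of Yang~\cite[Claim~3.1]{Yang}.

\begin{lemma}\label{trees}
There is a constant $0<\eta<\xi/10$ such that, for each $x$ and each $a\ge2$, the expected number of thin clusters $(x,\cA,\cB)$ with $|\cA|=a$ and $b\le\eta\lambda a$ is at most $z\zeta^{a-1}$.
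\end{lemma}

\begin{proof}
Connectivity forces $b\ge1$. The complete bipartite graph with classes of sizes $a$ and $b$ has $a^{b-1}b^{a-1}$ spanning trees. Each embeds in $K(n,r)$, with the first class outside $\cS_x$ and the second inside, in at most $(\VV-\NN)\MM^b\DD^{a-1}$ ways. Hence the expected number of connected graphs $G^+[\cA,\cB]$ with these class sizes is at most
\[
\frac{a^{b-1}b^{a-1}}{a!\,b!}(\VV-\NN)(p_+\MM)^b(p_+\DD)^{a-1}
\le(\VV-\NN)\Bigl(\frac{5000e^2\lambda a}{b}\Bigr)^b\Bigl(\frac{5000\lambda n}{r}\Bigr)^{a-1}.
\]
For $b\le\eta\lambda a$, the middle factor is at most $(5000e^2/\eta)^{\eta\lambda a}$, which is at most $e^{\xi\lambda a/2}$ if $\eta$ is small. As $\lambda\to\infty$, the sum over these $b$ is at most $(\VV-\NN)(n/r)^{a-1}e^{\xi\lambda a}$.

By~\eqref{basic}, the family of a thin configuration is independent in $G^-$ with probability at most $e^{-(1-\xi)\lambda a}$. The product of the two bounds is at most $z\zeta^{a-1}$, because $2\xi a\le4\xi(a-1)$.
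\end{proof}

To use Lemma~\ref{trees}, we must show that the relevant clusters are thin. For $r=o(n)$, this will follow from the next lemma, in which $\lambda$ is arbitrary.

\begin{lemma}\label{global}
Let $r=o(n)$ and fix $0<\gamma<1$. With high probability, $G^-$ has no independent set $\cF$ of any size $t\NN$ such that
\[
t\le1/\gamma,\qquad\dv(\cF)\ge\gamma\NN\qquad\text{and}\qquad\lambda t\ge(2+\gamma)\log(1/u).
\]
\end{lemma}

\begin{proof}
Let $\cF$ be a family satisfying these conditions. Put $h=1/\log(1/u)$, $t_x=|\cF\cap\cS_x|/\NN$ and $I=\{x:t_x\ge h\}$. Two stars share at most $u\NN$ sets, so any $j$ elements of $I$ meet at least $(jh-j^2u)\NN$ members of $\cF$. Since $u=o(h^2)$, taking $j=\lceil2/(\gamma h)\rceil$ shows that $|I|=O(1/h)$.

Let $t'\NN$ be the number of members of $\cF$ that meet $I$, and let $t''=t-t'$. Inclusion--exclusion gives $\sum_{x\in I}t_x\le t'+o(1)$. As $t_x\le t-\gamma$ for all $x$,
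\begin{equation}\label{heavy}
\sum_{x\in I}t_x^2\le t'(t-\gamma)+o(1).
\end{equation}

We now bound $e(\cF)$, using inner products with respect to counting measure. Put $c_x=t_x-ut$, so that $\langle1_\cF,g_x\rangle=c_x\NN$. We have $\sum_xg_x=0$, and $\langle g_x,g_x\rangle-\langle g_x,g_y\rangle=\NN(n-r)/(n-1)$ for $x\ne y$. So the projection of $1_\cF$ onto the span of the $g_x$ has squared norm $\frac{n-1}{n-r}\NN\sum_xc_x^2$. In particular $\sum_xc_x^2\le t$. Since $\LL=o(\MM)$, the spectrum of $K(n,r)$ yields
\begin{equation}\label{levelone}
2e(\cF)\ge\MM\NN\Bigl(t^2-\sum_xc_x^2-o(1)\Bigr).
\end{equation}

A standard fourth moment argument shows that $s=\sum_{x\notin I}c_x^2$ is $o(1)$. Indeed, let $g=\sum_{x\notin I}c_xg_x$. For a uniformly random $A\in\nr$, the value $g(A)$ is the centred sum of $r$ numbers sampled without replacement from the list $(c_x1_{x\notin I})_{x\in[n]}$. These numbers have modulus at most $h$ and mean square $s/n$. Sampling with replacement can only increase the expectation of a convex function of the sum~\cite[Theorem~4]{Hoe}, so
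\[
\E[g(A)^4]\le4h^2us+3u^2s^2=o(u).
\]
By H\"older's inequality, $s\NN=\langle1_\cF,g\rangle\le|\cF|^{3/4}(o(u\VV))^{1/4}=o(\NN)$, as claimed.

For $x\in I$ we have $0\le c_x\le t_x$. Thus~\eqref{heavy} and~\eqref{levelone} give $2e(\cF)\ge\MM\NN(tt''+\gamma t'-o(1))$. The probability that $\cF$ is independent is therefore at most
\[
\exp\bigl(-\NN\log(1/u)\,((1+\gamma/2)t''+\gamma^2t'-o(1))\bigr).
\]

Now fix $t'$ and $t''$. There are $\exp(O(\log^2n))$ choices for $I$, then $\exp(O(\NN\log(1/h)))$ choices for the members of $\cF$ meeting $I$, and at most $\binom{\VV}{t''\NN}\le e^{\NN}u^{-t''\NN}$ choices for the others. This is $\exp(\NN\log(1/u)(t''+o(1)))$ in all. Since $\gamma t''/2+\gamma^2t'\ge\gamma^2t/2\ge\gamma^3/2$, a union bound over the $O(\NN^2)$ pairs $(t',t'')$ finishes the proof.
\end{proof}

For $r=\Theta(n)$, we instead compare our random graph with a sparser one. The idea of bounding the number of cuts by random sampling goes back to Karger; see~\cite{KS}. We combine it with sprinkling. For a graph $H$, let $H_p$ be the random subgraph that keeps each edge independently with probability $p$, and let $\partial U$ be the number of edges of $H$ leaving a vertex set $U$.

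\begin{lemma}\label{sprinkle}
Let $H$ be a graph with $\VV$ vertices and minimum degree at least $\MM$. Let $64/\MM\le\rho\le1/4$ and $0<\pi\le1$, and suppose that $\pi p\le\rho$. Put
\[
k(U)=\frac{4\partial U+16|U|}{\MM}+4|U|e^{-\rho\MM/64}.
\]
Then
\[
\sum_{U\ne\emptyset}\P(H_p[U]\text{ is connected})\,e^{-4\rho\,\partial U}\pi^{k(U)}\le2\VV.
\]
\end{lemma}

\begin{proof}
We first show that the expected number of components of $H_\rho[U]$ is at most $k(U)/2$. Repeatedly delete from $U$ a vertex with fewer than $\MM/4$ neighbours in the current set. Each deletion reduces the boundary by at least $\MM/2$, so at most $2\partial U/\MM$ vertices are deleted. In the remaining set $U'$, every vertex has at least $\MM/4$ neighbours.

Explore the component of a vertex in $H_\rho[U']$ by breadth-first search. If it has $j<\MM/8$ vertices, then at least $j\MM/8$ edges are tested and only $j-1$ tests succeed. By the Chernoff bound for the first $\lceil j\MM/8\rceil$ tests, this has probability at most $e^{-j\rho\MM/64}$. So the expected number of vertices in components of size less than $\MM/8$ is at most $2|U|e^{-\rho\MM/64}$. There are at most $8|U|/\MM$ other components, and restoring a deleted vertex adds at most one. This proves the claim.

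Take independent copies of $H_\rho$ and $H_p$, keep each edge of the latter with probability $\pi$, and let $J$ be the union. Each edge of $H$ lies in $J$ independently with probability at most $2\rho$. With probability at least $\frac12\P(H_p[U]\text{ is connected})$, the graph $H_\rho[U]$ has at most $k(U)$ components and $H_p[U]$ is connected. In that case, some set of fewer than $k(U)$ edges of $H_p[U]$ joins up these components, and all these edges are kept with probability at least $\pi^{k(U)}$. Independently, no edge of $J$ leaves $U$ with probability at least $e^{-4\rho\,\partial U}$.

Thus the term for $U$ in our sum is at most twice the probability that $U$ is a component of $J$. As $J$ has at most $\VV$ components, the lemma follows.
\end{proof}

Let $a_0=\beta\NN$ if $r=o(n)$, and $a_0=n^3$ if $r=\Theta(n)$.

\begin{lemma}\label{key}
Every configuration with $a\le a_0$ and $b\le2a$ is thin. With high probability, every centred cluster with $b\le(1+\beta\kappa)a$ has $a\le a_0$.
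\end{lemma}

\begin{proof}
\textbf{Case 1: $r=o(n)$.} Applying~\eqref{spec} to $\cA\cup\cB$ gives
\[
e(\cA,\cB)\le(3a/2)(3\beta\MM+\LL)\le\xi\MM a,
\]
which is the first statement. Now let $\cF$ be the family of a centred cluster with $b\le(1+\beta)a$ and $a>\beta\NN$. Then $|\cF|\ge\NN-\beta a\ge\NN-\beta|\cF|$, so $|\cF|\ge\NN/(1+\beta)$. If $|\cF|>2\NN$, replace $\cF$ by a subfamily of size $2\NN$, which has diversity at least $\NN$. By~\eqref{hyp} and the choice of $\beta$, we now have a family excluded by Lemma~\ref{global} with $\gamma=\beta$.

\textbf{Case 2: $r=\Theta(n)$.} The first statement follows from Lemma~\ref{small}. For the second, let $R=3$ if $n\le3r$, and otherwise let $R$ be a constant upper bound for $n/r$. Put
\[
Q=100R/\theta,\qquad\rho=\lambda/(Q\MM),\qquad\pi=1/(5000Q).
\]
Then $e^{-\rho\MM/64}\le\kappa$. If $n\le3r$, this holds by the choice of $C$; otherwise it holds because $\kappa>1/3$ and $\lambda\to\infty$. Fix $x$, and let $H$ be the bipartite subgraph of $K(n,r)$ between $\cS_x$ and its complement. By~\eqref{hyp2}, Lemma~\ref{sprinkle} applies with $p=p_+$.

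Consider a centred configuration $(x,\cA,\cB)$ with $a>n^3$ and $b\le(1+\beta\kappa)a$. Let $U=\cA\cup\cB$, and let $f$ be the number of edges spanned by its family. Lemma~\ref{removal2} gives $f\ge\theta\kappa\MM a/2$. By~\eqref{basic} and the identity $\DD-\MM=\kappa\MM n/r$,
\[
\partial U=2(\MM a-e(\cA,\cB))+\DD b-\MM a\le2f+2R\kappa\MM a\le6Rf/\theta.
\]
Hence $4\rho\,\partial U\le\lambda f/(4\MM)$. Also $k(U)=O(f/\MM+\kappa a)=O(f/\MM)$, since $1/\MM\le3\kappa$. As $\pi$ is constant, $\lambda\to\infty$ and $\kappa a\ge n^2$, we obtain
\[
e^{-\lambda f/\MM}\le e^{-\lambda f/(2\MM)}e^{-4\rho\,\partial U}\pi^{k(U)}\le e^{-n^2}e^{-4\rho\,\partial U}\pi^{k(U)}.
\]
By Lemma~\ref{sprinkle}, the expected number of clusters of this kind, over all $x$, is at most $2n\VV e^{-n^2}=o(1)$.
\end{proof}

\section{Above the critical threshold}\label{sec-above}

In this section we prove Theorem~\ref{main}. The lower bound on $\alpha^*(G)$ was noted in the introduction. Put $\lambda_c=\log(n(\VV-\NN))$, so that $\Lambda\le\lambda_c\le2\Lambda$ and $\lambda_c\ge(3-o(1))\log n$. We apply Section~\ref{sec-cluster} with
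\[
\eps=1/2,\qquad\lambda=0.9\lambda_c,\qquad p_+=\min\{1,4000\Lambda/\MM\}.
\]
These choices satisfy~\eqref{hyp} and~\eqref{hyp2}. For the last condition in~\eqref{hyp}, note that $\lambda=\Omega(n)$ when $\kappa\le1/3$.

With high probability, the following hold.
\begin{enumerate}[(a)]
\item $\ell(G^-)=0$ and $2\le\ell(G^+)=O(\Lambda)$.
\item No thin cluster has $a\ge2$ and $b\le\eta\lambda a$.
\item Every centred cluster with $a\ge2$ has $b>(1+\beta\kappa)a$.
\item In $G^+$, two sets outside a star have fewer than $\eta\lambda$ common neighbours in that star.
\end{enumerate}
Indeed, $p_-/p_c$ is bounded above by a constant less than $1$, and at such densities some star fails to be maximal with high probability; see~\cite[Section~1]{BKL}. The rest of (a) follows from the Chernoff bounds. Lemma~\ref{trees} gives (b), since $nz\zeta\le ne^{-3\lambda_c/4}=o(1)$. Lemma~\ref{key} and (b) give (c). Finally, the number of common neighbours in (d) is binomial with mean at most $p_+^2(\MM-\LL)$, which is $o(\lambda)$ by Proposition~\ref{easy}. It therefore reaches $\eta\lambda$ with probability $\VV^{-\omega(1)}$.

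We assume (a)--(d) from now on.

\subsection{The sparse stage}
Let $G\subset G^+$ be a graph of the process with $\ell=\ell(G)\ge1$. By (a), $G\supset G^-$ and $\ell=O(\Lambda)$. Let $\cF$ be a non-trivial independent set of $G$.

\begin{lemma}\label{surplus}
Every piece of $\cF$ with $a\ge2$ has $b\ge a+\ell$.
\end{lemma}

\begin{proof}
Suppose that $b<a+\ell$. By (c), $a=O(\Lambda/\kappa)$, so $a\le a_0$.

We claim that $b>\eta\lambda a$. Suppose not; by (b), it suffices to show that the piece is thin. If $b\le2a$, this follows from Lemma~\ref{key}. Otherwise $b<2\ell=O(\Lambda)$. If $n\ge2r+2$, then $e(\cA,\cB)\le ab=o(\MM a)$. If $n=2r+1$, two members of $\cA$ have at most one common neighbour in $\cB$, so the Cauchy--Schwarz inequality gives
\[
e(\cA,\cB)\le b+a\sqrt b\le(3\eta+o(1))\MM a\le\xi\MM a.
\]
This proves the claim.

It follows that $(\eta\lambda-1)a<\ell=O(\lambda)$. Hence $a=O(1)$ and $\ell>2\eta\lambda-2$. Each member of $\cA$ has at least $\ell$ neighbours in $\cB$ in $G$. So any two of them have at least $2\ell-b>\ell-a\ge\eta\lambda$ common neighbours there, contradicting (d).
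\end{proof}

A piece with $a=1$ has $b-a\ge\ell-1\ge0$. So~\eqref{pieces} and Lemma~\ref{surplus} give $|\cF|\le\NN-\ell+1$. If $\ell\ge2$, equality forces a single piece, with $a=1$, and then $\cF=\cH(x,A)$ for some $A$. This proves Theorem~\ref{main} for all $G\subset G^+$. If $n=2r+1$, then $p_+=1$ and we are done, so assume that $n\ge2r+2$.

We record one more consequence. Taking $G=G^+$, every piece has $b-a\ge\beta\kappa a$, by (a) when $a=1$ and by (c) otherwise. Thus
\begin{equation}\label{stab}
|\cF|\le\NN-\beta\kappa\dv(\cF)
\end{equation}
for every independent set $\cF$ of $G^+$, and hence of every later graph of the process.

\subsection{The dense stage}
Let $T$ be the number of edges of $K(n,r)$. Consider a graph $G\supset G^+$ of the process, write $pT$ for its number of edges, and put $q=1-p$. If $r=2$, assume for now that $G\subset K_{1-n^{-2/3}}(n,2)$. With high probability, all these graphs satisfy
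\begin{equation}\label{range}
p\MM\ge2000\Lambda,\qquad\text{and}\qquad q\ge n^{-2/3}/2\ \text{ if }r=2.
\end{equation}

\begin{lemma}\label{pseudo}
With high probability, every graph $G$ of the process that satisfies~\eqref{range} has the following properties for all $x\in[n]$.
\begin{enumerate}[\upshape(i)]
\item If $\cA$ consists of $s$ sets outside $\cS_x$ and $ps(\MM-\LL)\le\MM/4$, then $|\Gamma_x(\cA)|\ge3sp\MM/4$.
\item If $A,A'\notin\cS_x$ are distinct, then $|\Gamma_x(A')\setminus\Gamma_x(A)|\ge p\max\{\LL,q\MM\}/2$.
\item If $\cF$ is independent and $j\in\{|\cF|,|\cF\triangle\cS_x|\}$, then $pe(\cF)\le\log\binom{\VV}{j}+20\Lambda$.
\item If $r=3$ and $p\ge\beta/32$, then for each $A\in\nr$ and each pair $P$ disjoint from $A$, at least $pn/2$ neighbours of $A$ contain $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of the process with $pT$ edges is distributed as $K_p(n,r)$ conditioned on having $pT$ edges. This event has probability at least $1/(T+1)$, and $T+1\le\VV^2$. So it suffices to show that each property fails in $K_p(n,r)$ with probability $O(\VV^{-10})$.

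In (i), $|\Gamma_x(\cA)|$ is a sum of independent indicators with mean at least
\[
sp\MM-\binom s2p^2(\MM-\LL)\ge7sp\MM/8.
\]
The failure probability for given $x$ and $\cA$ is thus at most $e^{-sp\MM/112}\le\VV^{-17s}$. In (ii), we have a sum of independent indicators with mean at least $p\max\{\LL,q\MM\}$. This is at least $1000\Lambda$ if $p\le1/2$, and is $\omega(\Lambda)$ otherwise, by Proposition~\ref{easy} and~\eqref{range}. In (iv), the mean is $p(n-5)=\omega(\Lambda)$. Chernoff and union bounds now give (i), (ii) and (iv). Property (iii) is a union bound, since $\cF$ is independent with probability at most $e^{-pe(\cF)}$.
\end{proof}

Fix a graph $G$ as above with these properties, and let $\ell=\ell(G)$. The estimates that follow are uniform in $G$. The average of $|\Gamma_x(A)|$ over all pairs $(x,A)$ is $p\MM$, so $\ell\le p\MM$.

An independent set of diversity $1$ lies in some $\cH(x,A)$. So let $\cF$ be an independent set with $|\cF|\ge\NN-\ell+1$ and diversity $a\ge2$. We must show that this is possible only if $G=K(n,3)$ and $|\cF|=\NN-\ell+1$. Write $\cF$ as the family of a centred configuration $(x,\cA,\cB)$. Then $\Gamma_x(\cA)\subset\cB$, and by~\eqref{stab},
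\begin{equation}\label{ab}
b<a+\ell\le a+p\MM\qquad\text{and}\qquad a\le\frac{p\MM}{\beta\kappa}.
\end{equation}

Suppose that $p\le\beta/32$, and let $s=\min\{a,\lceil3/(\beta\kappa)\rceil\}$. Since $\MM-\LL\le2\kappa\MM$, property (i) applies to any $s$ members of $\cA$. For either value of $s$, it gives $b\ge3sp\MM/4\ge a+p\MM$, contradicting~\eqref{ab}.

So $p>\beta/32$. Property (ii) gives $b\ge\ell+p\max\{\LL,q\MM\}/2$. Together with~\eqref{ab}, property (iii) and Proposition~\ref{easy}, this yields
\begin{equation}\label{facts}
a=\Omega(\max\{\LL,q\MM\}),\qquad e(\cF)=O(\Lambda(a+b)),\qquad|\cF|>\NN-\MM\ge r\LL.
\end{equation}
Moreover, with $w=21\Lambda/p=O(\Lambda)$, property (iii) gives
\begin{equation}\label{sparse}
e(\cF')\le w|\cF'|\qquad\text{for all }\cF'\subset\cF.
\end{equation}

Since $\MM\le n\LL$ and $\Lambda\le n$, we have $e(\cF)=O(n^2a)$. Hence, for $s\le\LL/n^3\le a$, some $s$ members of $\cA$ together have only $O(sn^2)=o(\LL)$ neighbours in $\cS_x\setminus\cB$ in $K(n,r)$. By Proposition~\ref{KK}, for $0\le j\le r$,
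\begin{equation}\label{robust}
\binom{n-r-1+j}{j}\le\frac{\LL}{n^3}\quad\Longrightarrow\quad b\ge\binom{n-r-1+j}{r-1}-o(\LL).
\end{equation}
We now distinguish five cases according to the size of $r$.

\textbf{Case 1: $n-2r$ is constant.} Here $\LL=\Theta(\MM)$, so $b=O(a)$. Also, $a$ is bounded by a polynomial in $n$, by~\eqref{ab}. Lemma~\ref{small} and~\eqref{basic} give $e(\cF)\ge(1-o(1))\MM a$. This contradicts~\eqref{facts}, as $\Lambda=o(\MM)$.

\textbf{Case 2: $n-2r\to\infty$ and $r/\sqrt n\to\infty$.} Fix a constant $J$ with $e^{(J-1)/4}\ge12/\beta$, and let $j=\lceil Jn/r\rceil=o(r)$.

We have $\MM\ge n^{j+4}$. Indeed, if $r\ge n/3$, then $j$ is bounded and $\MM$ is superpolynomial. If $r<n/3$, then $\log\MM\ge(r-1)\log(2n/(3r))$. This is $\Omega(r\log n)$ for $r\le n^{2/3}$ and $\Omega(r)$ for larger $r$, and so is $\omega(j\log n)$ in both ranges.

Thus $\binom{n-r-1+j}{j}\le n^j\le\LL/n^3$, and~\eqref{robust} applies. Now
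\[
\frac1\MM\binom{n-r-1+j}{r-1}=\prod_{i=1}^j\Bigl(1+\frac{r-1}{n-2r+i}\Bigr)\ge\frac1{4\kappa}\,e^{(j-1)r/(4n)}\ge\frac3{\beta\kappa},
\]
where we bounded the first factor by $1/(4\kappa)$ and each of the others by $e^{r/(4n)}$. Hence $b\ge3\MM/(\beta\kappa)-o(\MM)$, contradicting~\eqref{ab}.

\textbf{Case 3: $\log^2n<r=O(\sqrt n)$.} Here $\binom{n-2}{r-2}=O(\LL)$. Take $j=r-12$ in~\eqref{robust}, which is allowed because $\binom{n-13}{r-12}\le u^{10}\binom{n-2}{r-2}=O(\LL/n^5)$. We get
\[
|\cF\cap\cS_x|=\NN-b\le12\binom{n-2}{r-2}+o(\LL)=O(\LL).
\]
No star contains more members of $\cF$ than $\cS_x$ does. So by Proposition~\ref{diversity}, every intersecting subfamily of $\cF$ has size $O(\LL)$.

On the other hand, $\VV/|\cF|=O(n^2)$, so (iii) gives $e(\cF)=O(|\cF|\log n)$. By Tur\'an's theorem, $\cF$ has an intersecting subfamily of size $\Omega(|\cF|/\log n)$. Since $|\cF|\ge r\LL$, this is $\Omega(\LL\log n)$, a contradiction.

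\textbf{Case 4: $3\le r\le\log^2n$.} Here $\binom{n-2}{r-2}=(1+o(1))\LL$ and $w=O(\log^3n)$, while $a=\Omega(n)$. Put $\sigma=n^{1/10}$ and $m=\lceil\sigma/r\rceil$. Call a set $P$ of size at most $2$ a \emph{kernel} if some $m$ members of $\cF$ contain $P$ and are pairwise disjoint outside $P$.

First, each $y\in[n]$ is avoided by some kernel. As in the usual spread argument (see~\cite{ALWZ}), choose $P$ to maximise $\sigma^{|P|}$ times the number of members of $\cF\setminus\cS_y$ containing $P$. If $|P|=i\ge3$, then comparison with the empty set gives
\[
a\le|\cF\setminus\cS_y|\le\sigma^i\binom{n-i}{r-i}\le\sigma^2(\sigma u)^{i-2}\binom{n-2}{r-2}=o(\LL),
\]
contrary to~\eqref{facts}. So $|P|\le2<r$, and clearly $y\notin P$. By maximality, each element outside $P$ lies in at most a $1/\sigma$ proportion of the members of $\cF\setminus\cS_y$ containing $P$. We can therefore choose the required $m$ sets greedily.

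Second, at most $3w$ members of $\cF$ are disjoint from a given kernel. Indeed, each such member is disjoint from at least $m-r$ of the $m$ sets attached to the kernel. So $j=\lceil3w\rceil$ such members, together with these $m$ sets, would span at least $j(m-r)/2>w(j+m)$ edges, contradicting~\eqref{sparse}.

Since $a>3w$, every kernel has size exactly $2$. Since $m-2>3w$, any two kernels intersect. As no point lies in all of them, the kernels are the three edges of a triangle. Let $\cT$ be the family of $r$-sets containing at least two vertices of this triangle. Then $|\cF\setminus\cT|\le9w$, so $r\LL\le|\cF|\le(3+o(1))\LL$. This forces $r=3$, and then $|\cT|=3n-8=\NN-\MM+1$.

A set in $\cF\setminus\cT$ would be disjoint from a kernel, and (iv) would give $|\cF|\le|\cT|-pn/2+9w<\NN-\MM+1$. So $\cF\subset\cT$. Hence $\cF=\cT$ and $\ell=\MM$, which means that $G=K(n,3)$. This is the permitted exception.

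\textbf{Case 5: $r=2$.} View $\cF$ as a graph on $[n]$ with $m$ edges and maximum degree $\Delta=m-a$. By~\eqref{range} and~\eqref{facts}, $a=\Omega(n^{1/3})$. If $\Delta\ge m/3$, then $e(\cF)\ge a(\Delta-2)\ge am/6$. Otherwise each member of $\cF$ is disjoint from at least $m/3$ others, and again $e(\cF)\ge am/6$. This contradicts~\eqref{sparse}.

\subsection{The end of the process when $r=2$}
It remains to bound $\alpha^*(G)$ when $r=2$ and $G\supset K_{1-n^{-2/3}}(n,2)$. Here $\NN-\ell(G)+1=\MM+3-\ell(G)\ge3$. So we need only consider independent sets $\cF$ of size $m\ge4$ and diversity $a\ge2$. As before, view $\cF$ as a graph of maximum degree $\Delta=m-a$, and let $v$ be its number of non-isolated vertices. The expected number of copies of $\cF$ that are independent in $K_{1-q}(n,2)$ is at most $n^vq^{e(\cF)}$.

At $q=n^{-2/3}$, this bound is $o(1)$ for a matching of $8$ edges. It is also $o(1)$ for $K_{1,16}$ together with two edges vertex-disjoint from it. So with high probability, every $\cF$ under consideration has $\Delta\le19$ and no matching of size $8$, whence $m\le266$.

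We claim that
\begin{equation}\label{ratio}
v/e(\cF)<m/(m-3).
\end{equation}
If $\Delta\le2$, then $v\ge m$ and $e(\cF)=\binom m2-2m+v$, and~\eqref{ratio} follows. If $\Delta\ge3$, let $x$ have degree $\Delta$. Counting only the disjoint pairs in which one edge contains $x$ gives
\[
e(\cF)\ge a(\Delta-2)+(v-\Delta-1).
\]
So it suffices to check that $a(\Delta-2)m>(\Delta+1)(m-3)$. For $\Delta=3$ this reads $a(a+3)>4a$, and for $\Delta=4$ it reads $2a(a+4)>5(a+1)$. For $\Delta\ge5$ it follows from $a(\Delta-2)\ge\Delta+1$.

Now fix $4\le m\le266$. Choose $1<\gamma<m/(m-3)$ larger than all the finitely many ratios on the left of~\eqref{ratio}, and put $q=n^{-\gamma}$. With high probability, $G'=K_{1-q}(n,2)$ has no independent set of size $m$ and diversity at least $2$.

Split $[n]$ into three nearly equal parts. For a pair $A$ in the first part and a point $x$ in the second, consider the event that $A$ is non-adjacent in $G'$ to at least $m-3$ pairs $\{x,y\}$ with $y$ in the third part. These $\Theta(n^3)$ events are independent, and each has probability $\Theta((nq)^{m-3})$. Since $n^mq^{m-3}\to\infty$, with high probability one of them occurs, and then $\ell(G')\le\MM+3-m$.

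A graph $G$ of the process with an independent set of size $m$ and diversity at least $2$ must precede $G'$. It therefore satisfies $m\le\MM+3-\ell(G)$. The proof of Theorem~\ref{main} is complete.\qed

\section{Below the critical threshold}\label{sec-below}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $G=K_p(n,r)$; we may assume that $\eps<1$. If $\lambda>2\lambda_c$, then with high probability $Z=0$, and $\alpha(G)=\NN$ by Theorem~\ref{main}. Otherwise~\eqref{hyp2} holds with $p_-=p_+=p$, and we may apply Section~\ref{sec-cluster}. Note that $\E[Z_x]=z$.

Call a possibly empty family $\cA$ outside $\cS_x$ \emph{admissible} if it is independent and each component of $G[\cA,\Gamma_x(\cA)]$ contains at most $a_0$ of its members. Let $Y_x$ be the maximum of $|\cA|-|\Gamma_x(\cA)|$ over admissible $\cA$. By Lemma~\ref{key}, with high probability the pieces with $b<a$ of any independent set together form an admissible family. So~\eqref{pieces} gives
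\begin{equation}\label{upper}
\alpha(G)\le\NN+\max_xY_x.
\end{equation}

Let $W_x$ be the sum of $a$ over the thin clusters $(x,\cA,\cB)$ with $a\ge2$ and $b<a$. Then $Y_x\le Z_x+W_x$ by the first part of Lemma~\ref{key}, and $\E[W_x]=O(z\zeta)$ by Lemma~\ref{trees}. For a lower bound, let $W'_x$ be the number of edges of $G$ between sets counted by $Z_x$. Then
\begin{equation}\label{lower}
\alpha(G)\ge\NN+Z_x-W'_x\qquad\text{and}\qquad\E[W'_x]\le(\VV-\NN)\DD pe^{-2\lambda}\le z\zeta.
\end{equation}

\textbf{Case 1: $\lambda\ge(2+\eps/2)\log n$.} By the choice of $\xi$, we have $n\zeta=o(1)$. So $W=\sum_x(W_x+W'_x)$ has mean $o(z)$, and $|\alpha(G)-\NN-Z|\le W$ with high probability. If $z$ is bounded, then $W=0$ with high probability. If $z\to\infty$, then $W=o(z)$ and $Z\ge Z_1\ge z/2$ with high probability. The result follows in both cases.

\textbf{Case 2: $\lambda<(2+\eps/2)\log n$.} By~\eqref{hyp}, $r\ge n^{\Omega(1)}$. Hence $\VV$ is superpolynomial in $n$ and $\sqrt{\VV\log n}=o(z)$. Fix $x$, and assign each edge of $K(n,r)$ to one of its ends outside $\cS_x$. Changing the edges assigned to a set $A$ alters $Y_x$ by at most $1$, since we can remove $A$ from an admissible family. The same is true of $Z_x$.

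By the bounded differences inequality, with high probability all the $Y_x$ and $Z_x$ lie within $\sqrt{\VV\log n}$ of their means. Thus $Z_x=(1+o(1))z$ and $Y_x\le(1+o(1))z$ for all $x$. The result follows from~\eqref{upper}, and from~\eqref{lower} with $x=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{first}]
Fix $0<\gamma<1$; we ignore rounding. By~\eqref{spec}, the expected number of independent sets of size $t\NN$ is at most
\begin{equation}\label{moment}
\Bigl(\frac e{ut}\,e^{-\lambda(t-1)/2}\Bigr)^{t\NN}.
\end{equation}
If $r=\Theta(n)$, then $\lambda=\Omega(d)\to\infty$, and~\eqref{moment} is $o(1)$ for $t=1+\gamma$.

Let $r=o(n)$. When $\lambda\ge3\log(1/u)$, the maximum in the theorem is $\NN$. So by monotonicity we may assume that $\lambda\le3\log(1/u)$. Then $p=o(1)$ and $d=(1+o(1))\lambda/u$. It suffices to exclude independent sets of size $t\NN$, where
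\[
t=(1+\gamma)\max\{1,2(\log d)/\lambda\}.
\]
If $t\to\infty$, then $e/(ut)\le d$ and $\lambda(t-1)/2\ge(1+\gamma/2)\log d$, so~\eqref{moment} is $o(1)$. If $t$ is bounded, then $\lambda\to\infty$, so $d\ge1/u$ and $\lambda t\ge(2+\gamma)\log(1/u)$. Every family of size $t\NN$ has diversity at least $\gamma\NN$, so Lemma~\ref{global} applies with a sufficiently small constant in place of $\gamma$.
\end{proof}

For the lower bound, we compare $K_p(n,r)$ with an Erd\H{o}s--R\'enyi random graph, using the interpolation method in the form developed by Bayati, Gamarnik and Tetali~\cite{BGT}. We need a theorem of Frieze~\cite{Fri}: if $\nu\to0$ and $\VV\nu\to\infty$, then $\alpha(G(\VV,\nu))=(2+o(1))\log(\VV\nu)/\nu$ with high probability.

\begin{proof}[Proof of the lower bound in Theorem~\ref{first}]
Stars are independent, so we may assume that $r=o(n)$ and $\lambda\le3\log(1/u)$. Fix $0<\gamma<1$ and put $\nu=(1+\gamma)\lambda/\NN$. Then $\nu=o(1)$ and $\VV\nu=(1+\gamma+o(1))d$.

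For $0\le s\le1$, give each pair of vertices of $K(n,r)$ the weight $(1-s)\nu$, plus $s\lambda/\MM$ if the pair is an edge. Let $G_s$ contain each pair independently, a pair of weight $w$ being present with probability $1-e^{-w}$. Thus $G_0$ is distributed as $G(\VV,1-e^{-\nu})$, and $G_1$ as $K_p(n,r)$.

Let $\cI$ be the intersection of all the maximum independent sets of $G_s$. Adding a pair as an edge lowers the independence number by $1$ if the pair lies inside $\cI$, and leaves it unchanged otherwise. Hence, by~\eqref{spec},
\[
\frac{\mathrm d}{\mathrm ds}\E[\alpha(G_s)]=\E\Bigl[\nu\binom{|\cI|}2-\frac{\lambda}{\MM}e(\cI)\Bigr]
\ge\frac\lambda2\,\E\Bigl[\frac{\gamma|\cI|^2}{\NN}-\Bigl(\frac\LL\MM+\frac2\NN\Bigr)|\cI|\Bigr].
\]
Since $\LL/\MM+2/\NN=O(u)$, the right-hand side is at least $-O(\lambda u^2\NN)=-o(\NN)$. Integrating and applying Frieze's theorem, we get
\[
\E[\alpha(G_1)]\ge\frac{(2-o(1))\VV\log d}{(1+\gamma)d}-o(\NN).
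\]
Finally, the Efron--Stein inequality for vertex exposure bounds the variance of $\alpha(G_1)$ by
\[
\sum_{A\in\nr}\E[(\alpha(G_1)-\alpha(G_1-A))^2]=\E|\cI|\le\E[\alpha(G_1)].
\]
As $\gamma$ was arbitrary, Chebyshev's inequality completes the proof.
\end{proof}

\section{Conclusion}\label{sec-conc}

Theorem~\ref{main} leaves no case of Problem~\ref{prob} open, but the picture below the threshold is not quite complete. The last condition in~\eqref{hyp} is a restriction only when $n-2r=o(n)$. In that range, for $1\ll\lambda<C\log(n/(n-2r))$, we know the leading term of the independence number but not the second. It seems plausible that Theorem~\ref{second} holds without this condition.

When $r=o(n)$, the two terms in Theorem~\ref{first} cross at $\lambda=(2+o(1))\log(n/r)$. It would be interesting to locate this transition more precisely, and to describe the maximum independent sets as the process passes through it.

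\end{document}
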